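\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{hering}{Hering's Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}

\title{Neighbour-transitive codes in Grassmann graphs\\ and bilinear forms graphs}
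\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all neighbour-transitive codes of minimum distance at least $3$ in the Grassmann graphs $J_q(v,k)$ and the bilinear forms graphs $H_q(m,n)$, the $q$-analogues of the Johnson and Hamming graphs. In $J_q(v,k)$ such a code consists of all the $k$-spaces that are linear over a fixed extension field. In $H_q(m,n)$, with $m\ge n$, it is equivalent to an ideal of $\F_{q^m}\otimes\F_{q^n}$ or to an explicit twisted version of one; in particular it is a translate of a linear code. The completely transitive examples are the regular plane spreads of $\PG(5,q)$ and the binary $n\times n$ generalised Gabidulin codes of minimum distance $3$.
\end{abstract}

\section{Introduction}\label{intro}

Delsarte \cite{Del73} proposed to study error-correcting codes inside distance-regular graphs, and to single out those with strong regularity properties. One way of doing so is to ask for symmetry. A code $\Ga$ in a graph is \emph{neighbour-transitive} if its automorphism group is transitive on the codewords and also on the vertices at distance $1$ from the code. Such codes have been studied at length in the Johnson and Hamming graphs. This paper classifies them, for minimum distance $\de(\Ga)\ge3$, in the $q$-analogues of these two families.

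Let $q=p^f$ with $p$ prime. The vertices of the \emph{Grassmann graph} $J_q(v,k)$, where $2\le k\le v-2$, are the $k$-dimensional subspaces of $V=\F_q^v$; two are adjacent if they meet in dimension $k-1$. The vertices of the \emph{bilinear forms graph} $H_q(m,n)$, where $m\ge n\ge2$, are the elements of $M=A\otimes B$, with $A=\F_q^m$ and $B=\F_q^n$; two are adjacent if their difference has rank one. Codes in these graphs are the constant dimension codes of network coding \cite{KK} and the rank-metric codes \cite{Del78}, respectively. Hawtin and Praeger gave first results on neighbour-transitivity in both families and left its further study among the open problems of their survey \cite[Sections 5.4 and 5.8]{HP}.

We describe the codes that occur. Let $K$ be a field of order $q^c$ with $\F_q\le K\le\End(V)$, where $c$ divides both $v$ and $k$. We write $\cD(K)$ for the set of all $K$-subspaces of $V$ whose dimension over $\F_q$ is $k$. For $k=c$ this is a regular spread.

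For the bilinear forms graph, identify $A$ and $B$ with the fields $F=\F_{q^m}$ and $E=\F_{q^n}$, so that $M=F\otimes E$ is a ring. Choose
\begin{itemize}
\item a field $L$ with $\F_q\le L\le E$ such that $t=|E^*:L^*|$ divides $m$;
\item an element $\sigma\in\Gal(F/\F_q)$ of order divisible by $t$;
\item a map $\rho:E\to E$ of the form $x\mapsto\omega x$, with $\omega$ a primitive element of $E$; if $(q,n,|L|)=(2,6,8)$ we also allow $x\mapsto\omega x^4$.
\end{itemize}
A \emph{twisted ideal} is an $(F\otimes L)$-submodule of $M$ that is invariant under $\sigma\otimes\rho$, for some such choice. The choice $L=E$, $\sigma=1$ gives all the ideals of $M$. If $L\ne E$ then $t\ge q^{n/2}+1>n$, so for $m=n$ every twisted ideal is an ideal.

\begin{theorem}\label{thmJ}
A code $\Ga$ in $J_q(v,k)$ with $\de(\Ga)\ge3$ is neighbour-transitive if and only if $\Ga=\cD(K)$ for a field $K$ of order $q^c$, where $c$ divides $\gcd(v,k)$. In this case $\de(\Ga)=c$.
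\end{theorem}

\begin{theorem}\label{thmH}
A code $\Ga$ in $H_q(m,n)$ with $\de(\Ga)\ge3$ is neighbour-transitive if and only if it is equivalent to a twisted ideal of $\F_{q^m}\otimes\F_{q^n}$.
\end{theorem}

No linearity is assumed in Theorem~\ref{thmH}, and both theorems refer to the full automorphism group of the graph, including dualities and transposition. So there are no $q$-analogues of the sporadic codes in Johnson graphs \cite{NP}, nor of non-linear codes such as the Nordstrom--Robinson code. We also decide which of the codes have the stronger symmetry properties recalled in Subsection~\ref{concepts}. Table~\ref{tbl} collects the results.

\begin{theorem}\label{thmC}
For a code $\Ga$ with $\de(\Ga)\ge3$ in $J_q(v,k)$ or $H_q(m,n)$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\Ga$ is $2$-neighbour-transitive.
\item[\rm(ii)] $\Ga$ is completely transitive.
\item[\rm(iii)] $\Ga$ is a regular spread in $J_q(6,3)$, or is equivalent to a generalised Gabidulin code $\Ga_{\{0,s\}}$ in $H_2(n,n)$, where $n\ge3$ and $\gcd(s,n)=1$.
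\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{cllll}\hline
Line & Graph & $\Ga$ & Conditions & Completely transitive\\ \hline
1 & $J_q(v,k)$ & $\cD(\F_{q^c})$ & $c\ge3$, $c\mid\gcd(v,k)$ & iff $(v,k)=(6,3)$\\
2 & $H_q(m,n)$ & ideal $\Ga_I$ & $I$ as in Lemma~\ref{ideals} & iff $q=2$, $m=n$, $|I|=2$\\
3 & $H_q(m,n)$ & twisted ideal, $L\ne E$ & $t\mid m$, $\de(\Ga)\ge3$ & never\\ \hline
\end{tabular}
\caption{The neighbour-transitive codes with $\de(\Ga)\ge3$. For $\Ga_I$ see Subsection~\ref{rank}.}\label{tbl}
\end{table}

The rest of this introduction fixes the terminology, looks more closely at the examples and explains the method.

\subsection{Concepts and conventions}\label{concepts}
A \emph{code} $\Ga$ is a set of at least two vertices, and $\de(\Ga)$ is the least distance between two of them. Its group $\Aut(\Ga)$ is its stabiliser in the automorphism group of the graph. Two codes are \emph{equivalent} if a graph automorphism maps one to the other. A code is \emph{completely transitive} if any two vertices at the same distance from $\Ga$ lie in the same $\Aut(\Ga)$-orbit, and \emph{$2$-neighbour-transitive} if this holds for the distances $0$, $1$ and $2$.

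The automorphism groups of our graphs are given in \cite[Theorems 9.3.1 and 9.5.1]{BCN}. That of $J_q(v,k)$ is $\PGaL(V)$, extended by a duality if $v=2k$. That of $H_q(m,n)$ is $M\rtimes\cG$, with $M$ acting by translations. Here $\cG$ contains the group $\cG^+$ of all maps $g\otimes h$, where $g\in\GaL(A)$ and $h\in\GaL(B)$ involve the same automorphism of $\F_q$. We have $\cG=\cG^+$ if $m>n$. If $m=n$ then $|\cG:\cG^+|=2$, and the remaining elements interchange the two factors. Unadorned tensor products and dimensions are over $\F_q$, and $[j]=(q^j-1)/(q-1)$.

\subsection{Strong incidence transitivity}
Following Liebler and Praeger \cite{LP}, we call $\Ga$ \emph{strongly incidence-transitive} if $\Aut(\Ga)$ is transitive on $\Ga$ and the stabiliser of a codeword $\ga$ is transitive on the vertices adjacent to $\ga$. This implies neighbour-transitivity. The converse holds when $\de(\Ga)\ge3$, because a vertex is then adjacent to at most one codeword. Since $H_q(m,n)$ has diameter $n$, Theorems~\ref{thmJ} and~\ref{thmH} follow from the next result, which also covers minimum distance $2$.

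\begin{proposition}\label{main}
Let $\Ga$ be a code with $\de(\Ga)\ge2$ in $J_q(v,k)$, or in $H_q(m,n)$ with $n\ge3$. Then $\Ga$ is strongly incidence-transitive if and only if it is a code $\cD(K)$, or is equivalent to a twisted ideal, respectively.
\end{proposition}

\subsection{The examples as rank-metric codes}\label{rank}
Let $d=\gcd(m,n)$ and let $FE$ be the compositum of $F$ and $E$. For $i\in\Z_d=\{0,\dots,d-1\}$ define $\pi_i:M\to FE$ by $\pi_i(a\otimes b)=ab^{q^i}$. Together these maps give a ring isomorphism $M\cong(FE)^d$. The ideals of $M$ are therefore the sets
\[
\Ga_I=\bigcap_{i\in I}\ker\pi_i\qquad(I\subseteq\Z_d).
\]

\begin{lemma}\label{ideals}
Let $I$ be a non-empty proper subset of $\Z_d$. Then $\de(\Ga_I)\ge3$ if and only if $I$ lies in no coset of a proper subgroup of $\Z_d$.
\end{lemma}
\begin{proof}
Tensors of rank one are units. Up to such a unit, a tensor of rank two is $x\otimes1+1\otimes y$ with $x\in F\setminus\F_q$ and $y\in E\setminus\F_q$. Its image $x+y^{q^i}$ under $\pi_i$ can vanish only if $y\in\F_{q^d}$. The set of $i$ for which it vanishes is then empty or a coset of $e\Z_d$, where $e>1$ is the degree of $y$ over $\F_q$. Every coset of every proper subgroup arises in this way.
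\end{proof}

If $m=n$, identifying $a\otimes b$ with the map $x\mapsto a\,\mathrm{Tr}(bx)$ turns $\Ga_I$ into the space of linearised polynomials $\sum_{i\notin I}a_ix^{q^i}$. When $I$ is an arithmetic progression with difference prime to $n$, this is a generalised Gabidulin code, of minimum distance $|I|+1$.

The twisting cannot be omitted when $m>n$. Take $(q,m,n)=(2,7,3)$, $L=\F_2$ and $\sigma\ne1$. The $F$-semilinear map $\sigma\otimes\rho$ has order $7$, so by Galois descent it fixes some $u\ne0$. As $\rho$ is irreducible, $u$ has rank $3$. Thus $Fu$ is a twisted ideal of minimum distance $3$, although $M$ is a field.

\subsection{The two-orbit approach}
Neunh\"offer and Praeger \cite[Lemma 1]{NP} base their work in Johnson graphs on the following observation. A codeword stabiliser has just two orbits on points, so every larger subgroup of the group of the code is transitive. We transfer this to vector spaces, where it is far more restrictive, since the transitive linear groups are known. The transfer uses a standard consequence of the invertibility of the point--hyperplane incidence matrix:
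\begin{equation}\label{ph}
\text{a collineation group has the same permutation character on points as on hyperplanes.}
\end{equation}

Let $\ga$ be a vertex of $J_q(v,k)$. A \emph{flag at $\ga$} is a pair $(\alpha,\beta)$ of subspaces with $\alpha<\ga<\beta$, of dimensions $k-1$ and $k+1$. Each neighbour $\ga'$ of $\ga$ determines the flag $(\ga\cap\ga',\ga+\ga')$, and each flag comes from $q$ neighbours.

\begin{lemma}\label{two}
Let $\F_q^*\le G\le\GaL(V)$, and suppose that $G_\ga$ is transitive on the neighbours of $\ga$. Then the orbits of $G_\ga$ on non-zero vectors are $\ga\setminus\{0\}$ and $V\setminus\ga$. Hence $G$ either fixes $\ga$ or is transitive on $V\setminus\{0\}$.
\end{lemma}
\begin{proof}
The group $G_\ga$ is transitive on the flags $(\alpha,\beta)$ at $\ga$, and so by \eqref{ph} on the points of $\ga$. The neighbours inside $\beta$ are the hyperplanes of $\beta$ other than $\ga$. So $G_{\ga,\beta}$ has two orbits on the hyperplanes of $\beta$, hence two on its points, and is transitive on $\beta\setminus\ga$.
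\end{proof}

In $H_q(m,n)$ we apply the same observation to quotients of $M$ isomorphic to $A$. There a subgroup of the stabiliser of the zero codeword has the orbits $\{0\}$ and $A\setminus\{0\}$, so any larger group that moves $0$ is $2$-transitive. This is how we show that the code is additive.

\subsection{Summary of earlier work}
The theory for Johnson graphs was begun in \cite{LP} and continued in \cite{NP,Dur,BDIP}; for Hamming graphs see the survey \cite{HP}. Hering's classification of the transitive linear groups has already been applied to $q$-analogues of designs \cite{HL} and of graphs \cite{HO}. Like those papers, ours depends on the classification of the finite simple groups.

Many of the codes in Table~\ref{tbl} are familiar, and what is new is that the list is complete. That regular spreads and square Gabidulin codes are neighbour-transitive can be read off from their known groups. For Gabidulin codes these were found by Sheekey \cite{She} and by Liebhold and Nebe \cite{LN}; we follow \cite{LN} in controlling automorphisms through idealisers and a Galois action. The maximum rank distance codes among the square codes $\Ga_I$ are studied in \cite{CMPZ}. All plane spreads are known to be completely regular \cite{Mog}.

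We do not classify the neighbour-transitive codes with $\de(\Ga)\le2$ beyond Proposition~\ref{main}, and we do not determine the exact minimum distance of a general twisted ideal.

\section{Proof of Proposition~\ref{main}}\label{proof}

We first check the examples. Two distinct members of $\cD(K)$ meet in a $K$-subspace, which may be a $K$-hyperplane of each, so the minimum distance is $c$. The group $\GL_K(V)$ is transitive on $\cD(K)$. The stabiliser of $\ga$ induces $\GL_K(\ga)\times\GL_K(V/\ga)$, so it is transitive on the flags at $\ga$. The maps $1+\tau$ with $\tau\in\Hom_K(V/\ga,\ga)$ permute transitively the $q$ neighbours belonging to a given flag. Thus $\cD(K)$ is strongly incidence-transitive.

A twisted ideal admits its own translations, together with $F^*\otimes1$, $1\otimes L^*$ and $\sigma\otimes\rho$. The map $\rho$ permutes the cosets of $L^*$ in $E^*$ in a single cycle; in the exceptional case it acts on them as $i\mapsto4i+1$ on $\Z_9$. So the stabiliser of $0$ is transitive on the tensors of rank one, as required.

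It remains to show that there are no other codes. We treat $H_q(m,n)$ first, since two of the lemmas for it are needed for the dualities of $J_q(2k,k)$.

\medskip\noindent
\emph{Notation:}\quad We write $\PG(W)$ for the set of points of an $\F_q$-space $W$. A subgroup of $\GaL(W)$ is called \emph{transitive} if it is transitive on $W\setminus\{0\}$. \emph{Irreducible} always means irreducible over $\F_p$, and subrings contain the identity. A \emph{$K$-point} is a $1$-dimensional $K$-subspace.

\subsection{Transitive linear groups}
By Zsigmondy's theorem \cite{Zs}, if $e\ge3$ and $p^e\ne64$ then there is a prime $r$ modulo which $p$ has order $e$. Such a \emph{primitive prime divisor} of $p^e-1$ satisfies $r>e$, and elements of order $r$ in $\GL_e(p)$ are irreducible. For the next result see \cite{Her}, \cite[Appendix 1]{Lie} or \cite[Theorem 3.1]{GGP}.

\begin{hering}
Let $\dim W\ge3$ and let $P$ be transitive, with $\F_q^*\le P\le\GaL(W)$. Then one of the following holds.
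\begin{enumerate}
\item[\rm(a)] $W$ can be identified with an extension field $F$ of $\F_q$ so that $P\le\GaL_1(F)$.
\item[\rm(b)] $P$ has an irreducible quasisimple normal subgroup $S$ with the following property. Put $K=\End_S(W)\ge\F_q$ and $a=\dim_KW$. Then $S$ is $\SL_a(K)$ with $a\ge2$, or $\Sp_a(K)'$ with $a\ge4$, or $G_2(K)'$ with $a=6$ and $p=2$, or else $(S,a,|K|)$ is $(A_7,4,2)$, $(\SL_2(13),6,3)$ or $(\SL_2(5),2,9)$.
\item[\rm(c)] $W=\F_3^4$ and $P$ has an absolutely irreducible normal subgroup $S=2_-^{1+4}$. Here we put $K=\F_3$ and $a=4$.
\end{enumerate}
\end{hering}

In (b), $S$ is itself transitive unless $S=\SL_2(5)$. In (b) and (c), $P$ normalises $K$, and the centraliser of $S$ is $K^*$. Consequently
\begin{equation}\label{normal}
\text{a normal subgroup of $P$ not inside $K^*$ contains $S$ in case (b), and $-1$ in case (c).}
\end{equation}
The groups $\Sp_a(K)'$, $G_2(K)'$, $\SL_2(13)$ and $2_-^{1+4}$ preserve a symplectic $K$-form. This form is unique up to scalars, so its polarity is preserved by $P$.

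\begin{lemma}\label{ring}
Let $\cA$ be a subring of $\End_{\F_p}(W)$ normalised by a transitive group. If $\cA$ is irreducible then $\cA=\End_K(W)$ for a field $K$, and $\cA$ contains an extension field of $K$ of order $|W|$. Otherwise $\cA$ is a field. In both cases $\cA$ is a simple ring.
\end{lemma}
\begin{proof}
The irreducible case is Wedderburn's theorem. In general, by transitivity, every non-zero vector generates a simple $\cA$-module. Suppose that $w\ne0$ and $w'\notin\cA w$. The simple module $\cA(w+w')\le\cA w\oplus\cA w'$ projects isomorphically onto both summands, so $w$ and $w'$ have the same annihilator. Thus, if $\cA$ is reducible, all non-zero vectors have the same annihilator, which must be $0$. Then $\cA$ is a finite division ring, that is, a field.
\end{proof}

\begin{lemma}\label{onedim}
Let $F$ be a field of order $p^e$ with $e\ge3$, and let $Z$ be the subgroup of $F^*$ generated by its elements of prime order. Then $\F_p[Z]=F$, and every transitive subgroup $P$ of $\GaL_1(F)$ contains $Z$.
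\end{lemma}
\begin{proof}
The order of $Z$ is divisible by a primitive prime divisor of $p^e-1$, or is $21$ with $p^e=64$. So $Z$ lies in no proper subfield. Let $\ell$ be a prime dividing $p^e-1$, let $o$ be the order of $p$ modulo $\ell$, and let $\ell^j$ be the $\ell$-part of $e$. Then $o\ell^j$ divides $e$, and $\ell^{j+1}$ divides $p^{o\ell^j}-1$, hence $p^e-1$, hence $|P|$. As $|P:P\cap F^*|$ divides $e$, the prime $\ell$ divides $|P\cap F^*|$.
\end{proof}

\begin{lemma}\label{transl}
Let $\dim W\ge3$ and $|W|\ne8$. Every $2$-transitive subgroup of $\mathrm{AGL}(W)$ contains a non-trivial translation.
\end{lemma}
\begin{proof}
A counterexample is isomorphic to its linear part $P$. This is transitive, so has no non-trivial normal $p$-subgroup. By Burnside's theorem on $2$-transitive groups, the socle $S_0$ of $P$ is non-abelian simple and has a subgroup of index $|W|$. Apply Hering's Theorem and \eqref{normal} to $P\F_q^*$: the simple group $S_0$ must be one of $\SL_a(K)$, $\Sp_a(K)'$, $G_2(K)'$ and $A_7$.

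Guralnick \cite{Gur} proved that a non-abelian simple group with a proper subgroup of prime power index $N$ is $A_N$, or $\PSL_j(r)$ with $N=(r^j-1)/(r-1)$, or one of $\PSL_2(11)$, $M_{11}$, $M_{23}$, $\mathrm{PSU}_4(2)$ with $N=11,11,23,27$ respectively. Here $N=|W|\ge16$ is not prime, and $N=27$ gives $S_0=\SL_3(3)$. So only $S_0\cong\PSL_j(r)$ is possible, and $r$ is prime to $p$. The known isomorphisms between simple groups then force $p=2$ and $S_0\cong A_5$, $A_6$ or $\PSL_2(7)$. None of these has order divisible by $16$.
\end{proof}

\begin{lemma}\label{even}
Let $W$ have dimension at least $2$ over a finite field $K$. An additive subgroup $U$ that meets all $K$-points in the same number $s$ of vectors is $0$ or $W$.
\end{lemma}
\begin{proof}
We have $(|U|-1)(|K|-1)=(s-1)(|W|-1)$. If $1<s<|K|$ then $|U|$, $|K|$ and $|W|$ are multiples of $ps$, and we obtain $1\equiv1-s\pmod{ps}$, which is false.
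\end{proof}

\subsection{Groups transitive on the tensors of rank one}
For $H\le\cG$ put $H^+=H\cap\cG^+$. Let $H^A$ and $H^B$ be the groups of all $g$, respectively all $h$, that occur in an element $g\otimes h$ of $H^+$. Both contain $\F_q^*$. They have normal subgroups
\[
X(H)=\{g\in\GL(A): g\otimes1\in H\},\qquad Y(H)=\{h\in\GL(B):1\otimes h\in H\}.
\]
We also regard these as subgroups of $H^+$. As such they are the kernels of $H^+$ on $\PG(B)$ and $\PG(A)$ respectively, they commute, and they are conjugate in $H$ if $H\ne H^+$. For $0\ne b\in B$, the stabiliser of $\langle b\rangle$ in $H^+$ induces on $A\otimes b\cong A$ the group
\[
H(b)=\{g: g\otimes h\in H^+\text{ for some $h$ with }hb=b\}.
\]
This is transitive if $H^+$ is transitive on the tensors of rank one.

\begin{lemma}\label{irred}
Let $n\ge3$ and let $H\le\cG$ be transitive on the tensors of rank one. Then $H^A$ and $H^B$ are transitive. Moreover $X(H)$ is irreducible, possibly after interchanging $A$ and $B$ when $m=n$. If $m=n$ and $q^m\ne64$, both $X(H)$ and $Y(H)$ are irreducible.
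\end{lemma}
\begin{proof}
Write $X=X(H)$ and $Y=Y(H)$. The group $H$ is edge-transitive on the complete bipartite graph with parts $\PG(A)$ and $\PG(B)$. Hence the stabiliser $H^+$ of the parts is transitive on each part, and $[m][n]$ divides $2|H^+|$.

Suppose that $q^m\ne64$, and let $r$ be a primitive prime divisor of $p^{fm}-1$. Then $r$ is odd and divides $[m]$, while $|\PGaL(B)|$ and $[n]$ have the same $r$-part. Since $H^+/X\le\PGaL(B)$, the prime $r$ divides $|X|$, and $X$ is irreducible. If $m=n$ the same applies to $Y$.

Now suppose that $q^m=64$ and that $X$ is reducible. By Lemma~\ref{ring}, $\F_2[X]$ is a field of order at most $8$, so $X$ is cyclic of order $1$, $3$ or $7$. The number of tensors of rank one is odd, so $H^+$ is transitive on them and $|H(b)|\ge63$. If $H^B\le\GaL_1(q^n)$ then $|H(b):X|\le fn\le6$, which is impossible. So $H^B$ is as in case (b) of Hering's Theorem, with normal subgroup $S$. The last term $\tilde S$ of the derived series of $H^+$ centralises $X$. It is therefore quasisimple with centre of odd order, and it induces the same group as $S$ on $\PG(B)$.

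We claim that $\tilde S\le Y$. For $S=A_7$ this holds because no transitive subgroup of $\GL_6(2)$ has a composition factor $A_7$. In all other cases a point stabiliser in $S$ has a non-trivial normal $2$-subgroup, so $O=O_2(\tilde S_{\langle b\rangle})\ne1$. On $A\otimes b$ the group $O$ induces a normal $2$-subgroup of the transitive group $H(b)$, so it acts trivially. Thus $Y\cap\tilde S$ is not central in $\tilde S$, and the claim follows.

Hence $Y$ contains $S$ and is irreducible. If $m=n$ we interchange $A$ and $B$. If $m>n$ then $q=2$ and $n\le5$, and $H^A/X\cong H^B/Y$ has order at most $|H^B:S|\le6$. This gives $|H^A|\le42$, a contradiction.
\end{proof}

The next lemma is a form of the standard argument that commuting subgroups kill first cohomology. It holds for all $m\ge n\ge2$.

\begin{lemma}\label{fixed}
Let $G\le M\rtimes\cG$ have translation subgroup $T$ and image $H$ in $\cG$, with $H^A$ and $H^B$ transitive. Suppose that $X=X(H)\ne1$, and that $Y(H)\ne1$ or the centre of $X$ is non-trivial. Then $G$ fixes an element of $M/T$.
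\end{lemma}
\begin{proof}
Let $C$ be $Y(H)$ or the centre of $X$, chosen non-trivial. By Lemma~\ref{ring} the ring $\F_p[C]$ of endomorphisms is simple, so the ideal spanned by the elements $y-1$ with $y\in C$ is the whole ring. Thus some sum $\sum_y\lambda_y(y-1)$ with $\lambda_y\in\F_p$ is the identity on $M$. The same reasoning applied to $X$ shows that $X$, acting linearly, fixes no non-zero element of $M/T$.

The group $H\cong G/T$ acts on $M/T$ by affine maps $u\mapsto hu+\xi(h)$. Since $x\in X$ and $y\in C$ commute, $(y-1)\xi(x)=(x-1)\xi(y)$. Therefore $\xi(x)=(x-1)w$, where $w=\sum_y\lambda_y\xi(y)$, and $X$ fixes $-w$. This is the only fixed point of $X$. It is therefore fixed by $H^+$, which normalises $X$, and then by $H$, which normalises $H^+$.
\end{proof}

\subsection{$H_q(m,n)$: the code is additive}\label{additive}
Let $n\ge3$, and let $\Ga$ be strongly incidence-transitive with $\de(\Ga)\ge2$. We may assume that $0\in\Ga$. Let $G=\Aut(\Ga)$ have translation subgroup $T\subseteq\Ga$ and image $H$ in $\cG$. The stabiliser $G_0\le H$ is transitive on the tensors of rank one, so by Lemma~\ref{irred} we may assume that $X_0=X(G_0)$ is irreducible. Put $X=X(H)\ge X_0$. We prove that $\Ga=T$.

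Suppose not. Then $G$ moves the zero of $M/T$. This is the only point fixed by $X_0$, so $G$ fixes no point of $M/T$. By Lemma~\ref{fixed},
\[
Y(H)=1\quad\text{and $X$ has trivial centre.}
\]
In particular $H=H^+$, and $|A|\ne8$ by the last part of Lemma~\ref{irred}. Also $X$ moves the zero of $M/T$, since otherwise this would be the unique fixed point of a normal subgroup of $H$. We apply Hering's Theorem to $G_0^A$.

In cases (b) and (c) the irreducible normal subgroup $X_0$ is not contained in the reducible group $K^*$. As $X$ has trivial centre, \eqref{normal} shows that (b) holds with $S\le X_0$ and $S\ne\SL_2(5)$. So $X_0$ is transitive. The $X$-module $M/T$ is a direct sum of copies of $A$, so it has a quotient isomorphic to $A$ on which the affine action of $X$ moves $0$. There $X_0$ has the orbits $\{0\}$ and $A\setminus\{0\}$, so $X$ is $2$-transitive. No non-trivial element of $X$ acts as a translation, contrary to Lemma~\ref{transl}.

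In case (a), $G_0^A\le\GaL_1(F)$ with $|F|=q^m$. Let $Z$ be as in Lemma~\ref{onedim}, so that $Z\le G_0(b)$ for every $b\ne0$. Since $Y(H)=1$, for each $z\in Z$ there is only one $h$ with $z\otimes h\in G_0$. This $h$ fixes every $b$, and so $Z\le X_0$. Hence the field $\End_X(A)$ centralises $\F_p[Z]=F$ and is a subfield of $F$. Its elements of prime order lie in $Z$, and so in the centre of $X$. It follows that $\End_X(A)=\F_2$. Thus $q=2$ and $\F_2[X]=\End(A)$, so the $X$-submodule $T$ has the form $A\otimes D$ with $D\le B$. As $\de(\Ga)\ge2$, we get $T=0$.

Choose a hyperplane $B'$ of $B$ such that $X$ moves the zero of $M/(A\otimes B')\cong A$. By \eqref{ph}, $G_0$ is transitive on the pairs consisting of a point of $A$ and a hyperplane of $B$. So the stabiliser of $B'$ in $G_0$ has two orbits on this quotient, and the stabiliser of $B'$ in $H\cong G$, which contains $X$, is $2$-transitive on it. An element inducing a translation lies in $Y(H)=1$. This again contradicts Lemma~\ref{transl}, and so $\Ga=T$.

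\subsection{$H_q(m,n)$: the idealisers}\label{idealisers}
We now have $G=\Ga\rtimes H$ with $H=G_0$. The \emph{idealisers}
\[
\cL=\{g\in\End(A):(g\otimes1)\Ga\subseteq\Ga\},\qquad
\cR=\{h\in\End(B):(1\otimes h)\Ga\subseteq\Ga\}
\]
are rings, normalised by $H^A$ and $H^B$ respectively. Since $\cL$ contains $X_0$, Lemma~\ref{ring} gives $\cL=\End_K(A)$ for a field $K\ge\F_q$, and $K\le F\le\cL$ for a field $F$ of order $q^m$. We identify $A$ with $F$. In particular $\Ga$ is $\F_q$-linear, so $\F_q\le\cR$. If $\cR$ is irreducible, it contains a field $E$ of order $q^n$, and $\Ga$ is an ideal of $F\otimes E$.

Otherwise $\cR$ is a field $L$ with $\dim_LB\ge2$. Put $P=H^B$, and let $t$ be the number of $L$-points of $B$. Conjugation on $K$ gives a homomorphism $\varphi:H^+\to\Aut(K)$. If $g\otimes h\in\ker\varphi$ then $g\in\cL$, and hence $h\in L^*$. So $P/L^*$ is a quotient of the cyclic group $\varphi(H^+)$. It acts faithfully and transitively on the $L$-points, and so has order $t$.

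If $P$ is abelian, it spans a field $E\ge L$ of order $q^n$ and $P=E^*$; let $\rho$ be a generator. We show that this is the case whenever $q^n\ne64$. Let $r$ be a primitive prime divisor of $p^{fn}-1$ and $R$ a Sylow $r$-subgroup of $P$. As $r$ divides neither $|L^*|$ nor $|\Aut(L)|$, the normal subgroup $RL^*$ is $R\times L^*$. So $R$ is normal in $P$, and $[P,R]\le R\cap L^*=1$. Since $R$ is irreducible, $P$ is abelian by Schur's lemma.

Suppose then that $q^n=64$ and that $P$ is non-abelian. The cyclic group $P/L^*$ must act non-trivially on $L$. This excludes $|L|=2$, and also $|L|=4$, where $t=21$. So $(q,n,|L|)=(2,6,8)$ and $t=9$. The centraliser of $L$ in $P$ is cyclic of order $21$, and by Lemma~\ref{ring} it spans a field $E$ of order $64$. Thus $P\le\GaL_1(E)$, and $P/L^*$ is generated by a map $\rho:x\mapsto\omega x^4$. Here $\rho^3=\omega^{21}\notin L^*$, so $9$ divides the order of $\omega$. Multiplying $\rho$ by an element of $L^*$, we may take $\omega$ primitive.

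In both cases $P$ is $\F_q$-linear. Choose $g$ with $g\otimes\rho\in H^+$, and extend $\varphi(g\otimes\rho)$ to $\sigma\in\Gal(F/\F_q)$. The order of $\sigma$ is divisible by the order $t$ of $\rho L^*$, so $t$ divides $m$. The map $\sigma g^{-1}$ is $K$-linear and so lies in $\cL$. Hence $\sigma\otimes\rho$ preserves the $(F\otimes L)$-module $\Ga$, which is therefore a twisted ideal. This proves Proposition~\ref{main} for $H_q(m,n)$.

\subsection{$J_q(v,k)$: collineation groups}
To allow for dualities later, we work with a little less than the hypothesis of Lemma~\ref{two}. The step showing that $\ga$ is a $K$-subspace corresponds to \cite[Lemma 2]{NP}.

\begin{lemma}\label{orbit}
Let $\F_q^*\le P\le\GaL(V)$, and let $\ga$ be a $k$-subspace not fixed by $P$. Suppose that
\begin{enumerate}
\item[\rm(i)] $P_\ga$ is transitive on $\ga\setminus\{0\}$ and on $V\setminus\ga$, and
\item[\rm(ii)] each $P_\ga$-orbit on the flags at $\ga$ contains at least half of them.
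\end{enumerate}
Then the $P$-orbit of $\ga$ is $\cD(K)$, for a field $K$ that depends only on $P$.
\end{lemma}
\begin{proof}
By (i), $P$ is transitive, and we apply Hering's Theorem.

Suppose that $P\le\GaL_1(q^v)$. By (i) and \eqref{ph}, $P_\ga$ is transitive on the $q^k[v-k]$ points outside $\ga$ and on the $q^{v-k}[k]$ hyperplanes not containing $\ga$. So $q^j$ divides $fv$, where $j=\max(k,v-k)\ge2$. Then $p^{fj}\le2fj$, which forces $(q,v,k)=(2,4,2)$. By (ii) the $9$ flags form one orbit, but $9$ does not divide $|\GaL_1(16)|=60$.

So case (b) or (c) holds; let $S$, $K$ and $a$ be as there, and $|K|=q^c$. The union of the $K$-points that meet $\ga$ non-trivially is $P_\ga$-invariant, so by (i) it is $\ga$ or $V$. If it is $V$, then all $K$-points meet $\ga$ in the same number of vectors, again by (i), and this contradicts Lemma~\ref{even}. Hence $\ga$ is a $K$-subspace.

The group $P$ is transitive on $\cD(K)$ if $S=\SL_a(K)$, if $a=2$, and if $S=A_7$, which is transitive on the $35$ lines of $\PG(3,2)$. In the remaining cases $a\ge4$ and $P$ preserves a symplectic polarity $\perp$ over $K$. By (i), $\ga$ is the only proper non-zero $P_\ga$-invariant subspace. So $\ga^\perp=\ga$ and $k=ac/2\ge2c$. For each $(k+1)$-space $\beta>\ga$, the space $(K\beta)^\perp$ has codimension $c$ in $\ga$. The flags $(\alpha,\beta)$ with $(K\beta)^\perp\le\alpha$ therefore form a $P_\ga$-invariant set containing a proportion $[c]/[k]$ of all flags. As $0<[c]/[k]\le1/3$, this contradicts (ii).
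\end{proof}

Now let $\Ga$ be a strongly incidence-transitive code in $J_q(v,k)$, let $G=\Aut(\Ga)$ and $\ga\in\Ga$, and let $P$ be the preimage in $\GaL(V)$ of $G\cap\PGaL(V)$.

Suppose that $P_\ga$ is transitive on the neighbours of $\ga$. The same is then true at every codeword, so (i) and (ii) hold at every codeword by Lemma~\ref{two}. No codeword is fixed by $P$, since by (i) the stabiliser of one codeword fixes no other. By Lemma~\ref{orbit} every $P$-orbit in $\Ga$ is the same set $\cD(K)$, and so $\Ga=\cD(K)$.

\subsection{$J_q(2k,k)$: dualities}
In the remaining case $v=2k$, and $P_\ga$ has two orbits on the neighbours of $\ga$, interchanged by a duality in $G_\ga$. Then $P$ is transitive on $\Ga$. The flags $(\alpha,\beta)$ at $\ga$ are the edges of a complete bipartite graph on which $G_\ga$ is edge-transitive. So condition (ii) of Lemma~\ref{orbit} holds, and $P_\ga$ is transitive on the spaces $\alpha$ and on the spaces $\beta$. By \eqref{ph} it is transitive on $\ga\setminus\{0\}$. Moreover $P_{\ga,\beta}$ has exactly three orbits on the hyperplanes of $\beta$, and so
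\begin{equation}\label{three}
\text{$P_{\ga,\beta}$ has exactly three orbits on the points of $\beta$.}
\end{equation}

If $P_\ga$ has two orbits on flags, then $P_{\ga,\beta}$ has two orbits on the hyperplanes of $\ga$, and so on its points. By \eqref{three} it is transitive on $\beta\setminus\ga$. Thus (i) holds, and $\Ga=\cD(K)$ by Lemma~\ref{orbit}.

Suppose finally that $P_\ga$ is transitive on flags; we derive a contradiction. The $q$ neighbours belonging to a flag are divided equally between the two orbits, so $q$ is even. Also $P_{\ga,\beta}$ is transitive on the points of $\ga$, by \eqref{ph}. The complements of $\ga$ in $V$ induce a graph $H_q(k,k)$, with
\[
M=\Hom(V/\ga,\ga)=A\otimes B,\qquad A=\ga,\quad B=(V/\ga)^*,
\]
and $G_\ga$ acts faithfully on it. Let $H$ be the image of $G_\ga$ in $\cG$, and let $T=\{\tau\in M:1+\tau\in P\}$ be its translation subgroup. Dualities interchange the factors, so $H\ne H^+$.

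First we show that $T=0$. Let $\beta=\ga+\langle w\rangle$ and $U=\{\tau(w+\ga):\tau\in T\}$. The additive subgroup $U$ of $\ga$ is invariant under the stabiliser of the coset $w+\ga$ in $P_\ga$. This stabiliser induces the same group on $\PG(\ga)$ as $P_{\ga,\beta}$, so $U=0$ or $U=\ga$ by Lemma~\ref{even}. If $U=\ga$ then $P_{\ga,\beta}$ has only two orbits on the points of $\beta$, contrary to \eqref{three}. So $U=0$ for all $w$, and $T=0$.

Next we show that the conjugate subgroups $X(H)$ and $Y(H)$ are non-trivial. By \eqref{ph}, $H^+$ is transitive on $\PG(A)\times\PG(B)$. If $k\ge3$, apply Lemma~\ref{irred} to $H\F_q^*$: one of $X(H)\F_q^*$ and $Y(H)\F_q^*$ is irreducible. If $k=2$, then $(q+1)^2$ divides $|H^+|$ but not $|\PGaL_2(q)|=fq(q^2-1)$, since $q$ is even; so $X(H)\ne1$.

By Lemma~\ref{fixed}, $G_\ga$ fixes a complement $\ga'$ of $\ga$. But some neighbours of $\ga$ are at distance $k-1$ from $\ga'$ and others are at distance $k$, whereas $G_\ga$ is transitive on them. This contradiction completes the proof of Proposition~\ref{main}.

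\section{Proof of Theorem~\ref{thmC}}

Clearly (ii) implies (i). For each family of graphs we show that (i) implies (iii) and that (iii) implies (ii).

\subsection{The graphs $J_q(v,k)$}
Let $\Ga$ be $2$-neighbour-transitive. By Theorem~\ref{thmJ}, $\Ga=\cD(K)$ with $|K|=q^c$ and $c\ge3$. The $K$-points are the minimal non-zero intersections of codewords, so the collineations in $\Aut(\Ga)$ preserve a regular spread and are $K$-semilinear. The trace of a non-degenerate symmetric $K$-form defines a polarity that maps $K$-subspaces to $K$-subspaces. So we may assume that $k\le v/2$. For a vertex $\ga'$, let $s(\ga')$ be the $K$-dimension of $K\ga'$ minus that of the largest $K$-subspace of $\ga'$. By the above, $s$ is invariant under $\Aut(\Ga)$, including any dualities.

Fix a $K$-subspace $\ga_0$ of dimension $k-c$, and consider vertices $\ga'>\ga_0$, writing $\eta=\ga'/\ga_0$. A codeword within distance $2<c$ of $\ga'$ must contain $\ga_0$. Hence $\ga'$ is at distance $2$ from $\Ga$ exactly when the largest dimension in which $\eta$ meets a $K$-point of $V/\ga_0$ is $c-2$. Let $e_1,e_2,\dots$ be a $K$-basis of $V/\ga_0$, and let $Z,Z'$ be $\F_q$-subspaces of $K$ of dimensions $c-2$ and $2$.

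If $v>2c$ then $\dim_KV/\ga_0\ge3$. The space $\eta=Ze_1+\F_qe_2+\F_qe_3$ gives a vertex at distance $2$ from $\Ga$ with $s=3$. A vertex at distance $2$ with $s=2$ is given by $\eta=Ze_1+Z'e_2$ if $c\ge4$, and by $\eta=\{xe_1+x^qe_2:x\in K\}$ if $c=3$. This is impossible, so $v=2c$, $k=c$ and $\Ga$ is a spread.

If $c\ge5$, a vertex is at distance $2$ from at most one codeword. So the stabiliser of a codeword $\ga$ is transitive on the vertices $\ga'$ at distance $2$ from $\ga$, and hence on the $([c][c-1]/(q+1))^2$ pairs $(\ga\cap\ga',\ga+\ga')$. The group it induces on these pairs has order at most $2cf[c]^2$. Thus $q^{2c-6}<([c-1]/(q+1))^2\le2cf$, which is false.

If $c=4$, the space $\F_{q^2}e_1+\F_{q^2}e_2$ is at distance $2$ from $q^2+1$ codewords. For $x\in K\setminus\F_{q^2}$, the space $(\F_q+\F_qx)e_1+\F_{q^2}e_2$ is at distance $2$ from exactly two. So $c=3$, and (iii) holds.

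Conversely, let $\Ga$ be the regular spread in $J_q(6,3)$. Every vertex is within distance $2$ of $\Ga$. Let $\eta$ be at distance $2$, with basis $y_1,y_2,y_3$. These vectors span $V$ over $K$ and satisfy one relation $\sum\lambda_iy_i=0$, unique up to scalars. If the $\lambda_i$ were dependent over $\F_q$, a change of basis would give $\lambda_3=0$, and $y_1,y_2$ would lie in one $K$-point. So the $\lambda_i$ form a basis of $K$ over $\F_q$, and by changing the basis of $\eta$ we can make it any prescribed one. Hence $\GL_K(V)$ is transitive on the vertices at distance $2$, and $\Ga$ is completely transitive.

\subsection{The graphs $H_q(m,n)$}
Let $\Ga$ be $2$-neighbour-transitive, with notation as in Subsection~\ref{idealisers}. The \emph{weight} of a coset of $\Ga$ is the least rank of its elements. Thus $H$ is transitive on the cosets of weight $2$.

We have $\cL=\End_K(A)$, and $K\ne\F_q$ because $\Ga$ contains no tensor of rank one. Hence $M/\Ga=A\otimes_KW$ for a quotient $W$ of the $K$-space $K\otimes B$. Write $\bar b$ for the image of $b\in B$ in $W$. If $b,b'$ are independent over $\F_q$, then $\bar b,\bar b'$ are independent over $K$, since $\de(\Ga)\ge3$. Their $K$-span meets $\bar B$ in a space of some dimension $j$ with $2\le j\le n$. So exactly $[j]$ of its $K$-points are spanned by elements of $\bar B$. For $a\ne0$ it follows that
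\begin{equation}\label{line}
\text{$a\otimes w$ has weight $2$ for exactly $|K|+1-[j]$ of the $K$-points $Kw$ of $K\bar b+K\bar b'$.}
\end{equation}
This number is non-zero, as one sees by reducing modulo $q^2$.

\medskip\noindent
\emph{Both idealisers are fields.}\quad For $u\in M/\Ga$ let $\ell_A(u)$ and $\ell_B(u)$ be the composition lengths of the modules $\cL u$ and $\cR u$. Elements of $H^+$ preserve these numbers, and the other elements of $H$ interchange them. Note that $\ell_A(u)$ is the rank of $u$ in $A\otimes_KW$. By \eqref{line} some coset $u$ of weight $2$ has $\ell_A(u)=1$. Suppose that $\cL$ is not a field, and take $K$-independent $a,a'\in A$. The coset $u'$ of $a\otimes b+a'\otimes b'$ has $\ell_A(u')=2$, and so weight $2$. Thus $H\ne H^+$, and $\cR\cong\cL$ has the form $\End_{K'}(B)$ with $\dim_{K'}B\ge2$. Choosing $b,b'$ independent over $K'$ gives $\ell_A(u')=\ell_B(u')=2$, so $u'$ is not in the orbit of $u$. This contradiction shows that $\cL=K=F$, and $M/\Ga=W$. The argument did not use $m\ge n$, so by Lemma~\ref{ring} and symmetry $\cR$ is also a field $L$.

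\medskip\noindent
\emph{The field $L$ has order $q^n$.}\quad Otherwise $|L|+1\le t\le m$ and $m>n$. By Subsection~\ref{idealisers}, $H=H^+$ is $\F_q$-linear, and $\ker\varphi=F^*\otimes L^*$ has index at most $m$ in $H$. So $H$ induces a group of order at most $m|L^*|\le m(m-2)$ on the $F$-points of $W$. But by \eqref{line} it has an orbit of size at least $q^m+1-[n]\ge2^{m-1}+2>m(m-2)$, a contradiction.

\medskip\noindent
\emph{The ideals.}\quad We now have $\cL=F$, $\cR=E$ and $\Ga=\Ga_I$, where $2\le|I|<d$ by Lemma~\ref{ideals}. Use the $\pi_i$ with $i\in I$ as coordinates on $M/\Ga$. The group $H$ normalises the ring generated by $\cL\otimes1$ and $1\otimes\cR$, so it permutes the minimal ideals of $M$. Hence all cosets of weight $2$ have the same number of zero coordinates. Cosets of weight $1$ have none. Consider the coset
\[
u(x,y)=(x+y^{q^i})_{i\in I}
\]
of $x\otimes1+1\otimes y$. If $y$ has degree $d$ and $x=-y^{q^i}$ with $i\in I$, it has exactly one zero coordinate, and so has weight $2$. Therefore every coset of weight $2$ has exactly one zero coordinate.

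Now let $y$ have degree $n$, and take distinct $i,i'\in I$. If $x\in F\setminus E$ then $u(x,y)$ has no zero coordinate, so it has weight $1$. The ratio $(x+y^{q^i})/(x+y^{q^{i'}})$ then lies in $E\setminus\{1\}$, and solving for $x$ gives $x\in E$, a contradiction. So $F=E$ and $m=n=d$. Exactly $|I|$ of the $F$-points of $F\bar1+F\bar y$ have a zero coordinate, so \eqref{line} gives
\[
q^n+1-[j]=|I|<n\qquad\text{for some }j\le n.
\]
If $q\ge3$ or $j<n$, the left side exceeds $q^n/2\ge n$. Hence $q=2$, $j=n$ and $|I|=2$. Applying a field automorphism to the second factor, we may assume that $I=\{0,s\}$, and $\gcd(s,n)=1$ by Lemma~\ref{ideals}. This is (iii).

Conversely, let $\Ga=\Ga_{\{0,s\}}$ be as in (iii), so that $M/\Ga=F^2$. Since $b\mapsto b^{2^s-1}$ permutes $F^*$, the cosets $(ab,ab^{2^s})$ of weight $1$ make up $F^*\times F^*$. The other non-zero cosets form the sets $F^*\times\{0\}$ and $\{0\}\times F^*$, on each of which $F^*\otimes1$ is transitive. The graph automorphism $\theta:a\otimes b\mapsto b^{2^s}\otimes a$ satisfies $\pi_0(\theta u)=\pi_s(u)$ and $\pi_s(\theta u)=\pi_0(u)^{2^s}$. It therefore preserves $\Ga$ and interchanges these two sets. So $\Ga$ is completely transitive, and Theorem~\ref{thmC} is proved.

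\end{document}
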